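# Noise sensitivity and uncertainty exponents in chaotic scattering

Claude

*Autonomous unpublished manuscript*

## Abstract

In a noisy scattering system, repeated launches from one initial condition can leave through different exits. Nieto, Seoane and Sanjuán found numerically that the fraction of such initial conditions scales as $\xi^\beta$ with the noise intensity $\xi$, and proposed $\beta$ as a new measure of unpredictability. We prove that $\beta=\alpha/2$, where $\alpha$ is the uncertainty exponent of the noiseless system, whenever the noiseless survival probability decays faster than every power. This holds in any number of degrees of freedom and requires no hyperbolicity. For algebraic decay we bound $2\beta/\alpha$ on both sides and give a polynomial potential for which the identity fails. The bound $\beta\le1/2$ needs no decay at all. For hyperbolic scattering with two degrees of freedom we also determine the uncertainty basin: with $N$ launches, it is a layer of width of order $\sqrt{\xi\ln N}$ around the stable manifold of the chaotic saddle.

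## I. Introduction

The basic prediction in a scattering problem is the exit through which a particle leaves. Without noise, its difficulty is measured by the uncertainty exponent $\alpha$: an error $\delta$ in the initial condition changes the exit with probability of order $\delta^\alpha$ [1]. For hyperbolic planar systems, $\alpha$ is the codimension of the basin boundary [2]. In nonhyperbolic scattering it is expected to vanish [3].

Much of the work on noisy scattering concerns escape times. Noise can produce exponential decay [4], release particles from KAM islands [5] and enhance trapping [6,7]. It also erases the fine structure of the basins, so the usual uncertainty exponent of a noisy system is zero [8,9]. For this reason, Nieto, Seoane and Sanjuán [9] introduced probability basins, the uncertainty basin and the noise-sensitivity exponent $\beta$. Their power law is numerical. We know of no derivation of it, and of no proved relation between $\beta$ and the noiseless dynamics.

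The noise has amplitude $\sqrt\xi$, and it is an old idea that noise thickens a fractal by its amplitude [10]. This suggests $\beta=\alpha/2$, but the suggestion can fail in both directions of the estimate. The noise acts during the whole flight and changes the energy, so its effect may exceed that of an initial error. Conversely, all launches might agree on an exit different from the noiseless one, in which case repeating them detects nothing. We control both effects through the invariance of phase space volume.

Section II describes the models, and Sec. III gives three estimates on the probability basins. Section IV treats the uncertainty basin in the hyperbolic case (Theorem 1). Section V, which is independent of Sec. IV, contains the general relation between the exponents (Theorem 2) and the counterexample. We conclude in Sec. VI.

## II. Description of the models

Let $H=\frac12|p|^2+V(q)$, with $x=(q,p)\in\mathbb R^{2d}$, $d\ge2$ and $V$ smooth. Its flow is $\phi_t$. The noisy trajectory $X_t$ solves

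$$dq=p\,dt,\qquad dp=-\nabla V(q)\,dt+\varepsilon\,dw_t,\qquad\varepsilon=\sqrt{2\xi},\tag{1}$$

where $w$ is a standard Brownian motion.

Fix an energy $E$, a closed interval $I$ centered at $E$, and a smooth function $G(q)$ with $\{G\le3\}$ compact. The scattering region is $\{G\le0\}$, and a particle *escapes* when it first reaches $G=1$. We assume the following.

- **(A1)** $\nabla H\ne0$ where $G\le3$ and $H\in I$. Moreover, $0$ is a regular value of $G$ on the shell $\Sigma=\{H=E,\ G\le3\}$.
- **(A2)** The set $\{-1\le G\le3,\ V\le\max I\}$ is a union of disjoint compact *channels*, numbered $1,\dots,J$.
- **(A3)** $\ddot G\ge\gamma>0$ along $\phi_t$ where $-1\le G\le3$ and $H\in I$.

The noiseless exit $\chi(x)$ and the noisy exit $e$ are the numbers of the channels in which escape occurs. They equal $0$ if there is no escape through a channel. The exit basins are the sets $\{\chi=j\}$, $j\ge1$. To exclude trivial cases we assume one more condition.

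- **(A4)** Some connected component of $\Sigma\cap\{G<0\}$ meets two exit basins.

Both models of Ref. [9] qualify. For the Hénon–Heiles system with $E>1/6$, take $G=|q|^2-R^2$ with $R$ large. Then $\ddot G=5|p|^2+|q|^2-6H$, and there are three channels. For the four-hill potential with $0<E<e^{-2}$, take $G=(|q|^2-2)/a-2$ with $a>0$ small. Then $a\ddot G=2|p|^2+4(|q|^2-2)V$, and there are four channels. In both cases (A4) follows from the straight orbits along the symmetry axes. The regular value condition can be arranged by Sard's theorem.

Only the values of $V$ on $\{G\le3\}$ matter, so we take $V$ compactly supported. Let $\mu_{E'}$ be the Liouville measure at energy $E'$, with a common normalization such that $\mu=\mu_E$ gives mass one to $K=\Sigma\cap\{G\le0\}$. Initial conditions are drawn from $\mu$ on $K$.

The probability basins are $u_j(x)=\mathbb P_x(e=j)$. An initial condition belongs to the uncertainty basin if $N\ge2$ independent launches do not all agree. The expected uncertain fraction is therefore

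$$f_N(\xi)=\int_K\Big(1-\sum_ju_j^N\Big)\,d\mu .$$

For a function $g$ on $K$ with finitely many values, define

$$F_g(\delta)=\int_K\frac{\mu\{y\in K\cap B(x,\delta):g(y)\ne g(x)\}}{\mu(K\cap B(x,\delta))}\,\mu(dx).$$

Then $F=F_\chi$ is the usual noiseless uncertain fraction at fixed energy. The two exponents are

$$\alpha=\lim_{\delta\to0}\frac{\ln F(\delta)}{\ln\delta},\qquad\beta=\lim_{\xi\to0}\frac{\ln f_N(\xi)}{\ln\xi}.$$

We do not assume that these limits exist. Every relation between them holds when both are read as lower limits, and also when both are read as upper limits.

Finally, let $\tau(x)$ be the time at which the noiseless orbit leaves $\{G\le0\}$. The noiseless survival probability near energy $E$ is

$$P(t)=\sup_{E'\in I}\mu_{E'}\{G\le0,\ \tau\ge t\}.$$

Throughout, $\xi$ and $\delta$ are small, and $c,C>0$ denote constants depending only on the system. The symbol $\asymp$ means equality up to such constants. We have $\mu(K\cap B(x,\delta))\asymp\delta^{2d-1}$ for $x\in K$.

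The nearest-point projection $\pi$ onto $\Sigma$ is smooth near $\Sigma\cap\{G\le2\}$. It satisfies $|x-\pi x|\le C|H(x)-E|$, and it maps Lebesgue measure on $\{|H-E|\le s,\ G\le1\}$ to a measure at most $Cs\mu$.

## III. Probability basins

Let $m(x)$ be a most probable exit, and put

$$r(x)=1-\max_ju_j(x),\qquad f(\xi)=\int_Kr\,d\mu .$$

Since $(1-r)^N\le\sum_ju_j^N\le(1-r)^{N-1}$, we have

$$c\min(1,Nr)\le1-\sum_ju_j^N\le\min(1,Nr),\qquad f\le f_N\le Nf.\tag{2}$$

Thus $\beta$ does not depend on $N$ and can be computed from $f$.

We use two elementary properties of Eq. (1). First, it preserves Lebesgue measure, because for each path $w$ it is a divergence-free ordinary equation in $(q,p-\varepsilon w)$. Second, Gronwall's inequality gives, for each fixed $T$,

$$\mathbb P_x\Big(\sup_{t\le T}|X_t-\phi_tx|>\lambda\Big)\le C_Te^{-c_T\lambda^2/\xi}.\tag{3}$$

Fix a time step $h$ small enough for Lemma 1, and such that $G$ changes by at most $1/8$ in time $2h$ along noiseless orbits starting in $\{G\le2,\ H\in I\}$.

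Although the noise acts only on the momenta, one step spreads the particle in all directions. Estimates of this kind are due to Delarue and Menozzi [11]. We include a proof to show the uniformity in $\varepsilon$.

**Lemma 1.** *For $x$ in a fixed bounded set and $t\in\{h,2h\}$, the density of $X_t$ satisfies*

$$c\,\varepsilon^{-2d}e^{-C|y-\phi_tx|^2/\xi}\le\rho_t(x,y)\le C\varepsilon^{-2d}e^{-c|y-\phi_tx|^2/\xi}.$$

*Proof.* Write $X_s=\phi_sx+\varepsilon(Q_s,Y_s)$, and let $q_s$ be the noiseless position. Then $\dot Q=Y$ and $dY=b(s,Q)\,ds+dw$, where

$$b=\varepsilon^{-1}[\nabla V(q_s)-\nabla V(q_s+\varepsilon Q)].$$

Uniformly in $\varepsilon$, we have $|b|+|\partial_sb|\le C|Q|$ and $|\partial_Qb|\le C$.

By Girsanov's theorem, the law of $Y$ has density $e^Z$ with respect to Wiener measure, where $Z=\int_0^tb\cdot dY-\frac12\int_0^t|b|^2ds$. The function $s\mapsto b(s,Q_s)$ is $C^1$. Integration by parts therefore gives $|Z|\le Ct\|Y\|_\infty^2$.

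Under Wiener measure, $\zeta=(t^{-3/2}Q_t,t^{-1/2}Y_t)$ is a nondegenerate Gaussian vector. The rescaled path $s\mapsto t^{-1/2}Y_{ts}$ on $[0,1]$ is a linear function of $\zeta$ plus an independent Gaussian process $\tilde Y$. This decomposition and its laws do not depend on $t$. Hence $|Z|\le Ct^2(|\zeta|^2+\|\tilde Y\|_\infty^2)$.

For small $t$, Fernique's theorem places $\mathbb E[e^Z\mid\zeta]$ between $ce^{-Ct^2|\zeta|^2}$ and $Ce^{Ct^2|\zeta|^2}$. Multiplying by the Gaussian density of $\zeta$ proves the claim. ∎

For a small fixed $\eta>0$, call $x$ *outgoing* if $|H(x)-E|\le\eta$, $G(x)\le\eta$ and $G(\phi_hx)\ge-\eta$.

**Lemma 2.** *The exit basins are open. On any compact set of escaping points with energies in the interior of $I$, we have $\mathbb P_x(e\ne\chi(x))\le Ce^{-c/\xi}$. The outgoing points form such a set, and each escapes through the channel containing its position.*

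*Proof.* By (A3), $G$ has no local maximum along an orbit in the channels, and escaping orbits cross $G=1$ transversally. Compactness and Eq. (3) give the first two statements.

An outgoing orbit lies in a channel during $[0,h]$. Taylor's formula gives $h\dot G(h)\ge-2\eta+\gamma h^2/2$, which is positive for small $\eta$. From then on, $G$ increases until the particle escapes through that channel. ∎

The next lemma says that the most probable exit can change only at strongly uncertain points.

**Lemma 3.** *Let $x,x'\in K$, with either $|x-x'|\le\varepsilon$ or $x'=\phi_hx$. If $m(x)\ne m(x')$, then $r(x)+r(x')\ge c_0$, where $c_0>0$ is a constant.*

*Proof.* Let $B=B(\phi_hx',\varepsilon)$. Run the particle from $x'$ for time $h$. Run the particle from $x$ for time $h$ in the first case and $2h$ in the second. By Lemma 1, both densities are at least $c/|B|$ on $B$. By Eq. (3), escape during this time has probability at most $Ce^{-c/\xi}$. The Markov property gives

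$$\min(u_j(x),u_j(x'))\ge\frac c{|B|}\int_Bu_j-Ce^{-c/\xi}.$$

The sum over $j$ is therefore at least some $c_0>0$. If $m(x)\ne m(x')$, this sum is at most

$$\sum_{j\ne m(x)}u_j(x)+u_{m(x)}(x')\le r(x)+r(x').\qquad∎$$

## IV. Uncertainty basin

Let $W_s=\{x\in\Sigma:G<1,\ \chi=0\}$, and let $\Lambda$ be the set of points whose whole orbit lies in $K$. Put

$$D(x)=\operatorname{dist}(x,W_s),\qquad M(\delta)=\mu\{x\in K:D(x)\le\delta\}.$$

Reference [9] observed that the uncertainty basin approaches $W_s$ as the noise decreases. We now give the rate.

**Theorem 1.** *Let $d=2$ and let $\Lambda$ be uniformly hyperbolic. Suppose that $W_s$ is the basin boundary, meaning that every neighborhood of each of its points meets two exit basins. Then, for $x\in K$,*

$$c\,e^{-CD(x)^2/\xi}\le r(x)\le C\,e^{-cD(x)^2/\xi},\tag{4}$$

*where the lower bound holds for $D(x)$ below a fixed constant. Uniformly for $N\ge2$ and small $\xi\ln N$,*

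$$f_N(\xi)\asymp M\big(\sqrt{\xi\ln N}\big)\asymp F\big(\sqrt{\xi\ln N}\big).\tag{5}$$

*If $\Lambda$ is also transitive, then $f_N(\xi)\asymp(\xi\ln N)^{\alpha/2}$ with $\alpha=3-\dim W_s$.*

*Proof.* **Geometry.** By (A3), $G$ decreases strictly along trapped orbits in the channels. Hence $\Lambda\subset\{G\le-1\}$ is locally maximal, and orbits in $W_s\cap\{G\le3/4\}$ approach it uniformly. Since $\phi_t$ is bi-Lipschitz for fixed $t$, we may work near $\Lambda$.

Call a curve *unstable* if it is tangent to the unstable cone field and its curvature is below a fixed large bound. We use two standard facts [12,13].

- Locally, $W_s$ is a closed family of disjoint weak stable surfaces, which are graphs over a common disc and are uniformly transverse to the cones. In particular, small distances to $W_s$ are comparable to distances measured along unstable curves.
- The images of a short unstable curve through a point of $W_s$ remain unstable. They grow exponentially, with bounded distortion, until they reach a fixed length.

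These facts have two consequences.

**(B1)** There are $t_0,\eta_0>0$ such that, if $x\in\Sigma$, $G(x)\le1/2$ and $D(x)\le\eta_0$, then $D(\phi_{t_0}x)\ge2D(x)$. Moreover, $G\le3/4$ along this orbit segment and $G\le0$ at its end.

Indeed, an unstable curve through $x$ gives $D(\phi_{t_0}x)\ge ce^{ct_0}D(x)$. Choose $t_0$ large and then $\eta_0$ small. The bounds on $G$ follow by comparison with a nearby trapped orbit.

**(B2)** If $y\in W_s$ and $G(y)\le1/4$, then $\Sigma\cap B(y,\delta)$ contains two points in different exit basins, both with $D\ge c\delta$.

To see this, take an unstable curve of length $\delta$ centered at $y$, and iterate it until it has the fixed length. By bounded distortion, the image of $y$ stays a definite distance from both ends. The image curve crosses every nearby gap between stable surfaces, and each gap lies in one basin. It therefore meets two basins. Such curves form a compact family and the basins are open, so the curve contains an arc of length $c$ in each of two basins. Their preimages have length at least $c\delta$, and the midpoints of these preimages prove (B2).

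**Upper bound.** Start at a point $y$ with $|y-\pi y|\le\varepsilon$ and $G(\pi y)\le1/2$, and set $\Delta=\min(D(\pi y),\eta_0)$. We claim that

$$\mathbb P_y(e\ne\chi(\pi y))\le Ce^{-c\Delta^2/\xi}.\tag{6}$$

Fix a small $\kappa>0$. We may assume $\varepsilon\le\kappa\Delta$, since otherwise Eq. (6) is trivial. By Eq. (3), outside an event of probability $Ce^{-c\Delta^2/\xi}$,

$$\sup_{t\le t_0}|X_{kt_0+t}-\phi_tX_{kt_0}|\le\kappa\Delta(3/2)^k\qquad\text{for all }k\ge0 .$$

Put $a_k=\pi X_{kt_0}$, and stop when $D(a_k)\ge\eta_0$ for the first time. The energy errors sum geometrically, so before stopping

$$|X_{(k+1)t_0}-a_{k+1}|+|a_{k+1}-\phi_{t_0}a_k|\le C\kappa\Delta(3/2)^k .$$

For small $\kappa$, (B1) and induction give $D(a_k)\ge\Delta(3/2)^k$. In particular, these errors never exceed $C\kappa\eta_0$, and the particle does not escape before stopping. Each error is also much smaller than $D(\phi_{t_0}a_k)$, so $\chi(a_{k+1})=\chi(a_k)$.

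At the stopping time, the particle is within $C\kappa\eta_0$ of a point with exit $\chi(\pi y)$ in the compact escaping set $\Sigma\cap\{G\le1/2,\ D\ge\eta_0\}$. For small $\kappa$, Lemma 2 and the strong Markov property give Eq. (6). The upper bound in Eq. (4) follows.

**Lower bound.** Let $y_0\in W_s$ be nearest to $x$. Apply (B2) at $\phi_hy_0$ with $\delta=L\varepsilon$, obtaining points $y_1,y_2$. For a large fixed $L$, Eq. (6) shows that a particle starting in $B(y_i,\varepsilon)$ takes the exit $\chi(y_i)$ with probability at least $1/2$. Lemma 1 then gives

$$u_{\chi(y_i)}(x)\ge ce^{-CD(x)^2/\xi}-Ce^{-c/\xi},\qquad i=1,2 .$$

The last term is negligible when $D(x)$ is small. Since the two exits differ, Eq. (4) follows.

**Integration.** Trapped orbits cross $G=0$ transversally. Hence $M(\delta)$ is comparable to $\delta^3$ times the number of $\delta$-balls needed to cover $W_s\cap K$. In particular, $M(k\delta)\le Ck^3M(\delta)$ for $k\ge1$. With $\ell=\sqrt{\xi\ln N}$, Eqs. (2) and (4) give

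$$cM(c\ell)\le f_N\le C\sum_{k\ge0}2^{-k^2}M(C(k+1)\ell).$$

Thus $f_N\asymp M(\ell)$.

Two points at distance at most $\delta$ with different exits lie within $C\delta$ of $W_s$, so $F(\delta)\le M(C\delta)$. Conversely, let $x\in K$ have $D(x)\le c\delta$. Move its nearest trapped point a distance of order $\delta$ into $K$ along the flow, and apply (B2) there. A fixed fraction of $K\cap B(x,\delta)$ then has an exit different from $\chi(x)$. Hence $F\asymp M$, which proves Eq. (5).

If $\Lambda$ is transitive, $W_s$ is locally bi-Lipschitz equivalent to a disc times a dynamically defined Cantor set. A Cantor set of this kind, of dimension $d_0$, has covering number $\asymp\delta^{-d_0}$ [13]. Therefore $M(\delta)\asymp\delta^{1-d_0}$. For a single periodic orbit the same holds with $d_0=0$. ∎

Equation (4) is pointwise, so it also applies on the surfaces of initial conditions used to draw basins. It shows that the uncertainty basin shrinks to $W_s$ as $\xi\ln N\to0$, so weak noise alone is not enough if $N$ grows too fast.

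## V. Quantifying the sensitivity to noise

We now drop hyperbolicity and the restriction $d=2$.

**Theorem 2.** *Assume (A1)–(A4).*

*(a) $0\le\alpha\le1$ and $0\le\beta\le1/2$.*

*(b) If $P(t)\le Ct^{-z}$ for some $z>0$, then*

$$\frac{z-1}{z+3}\,\frac\alpha2\;\le\;\beta\;\le\;\frac{z+1}z\,\frac\alpha2 .\tag{7}$$

*(c) If $P(t)$ decays faster than every power, for instance exponentially, then*

$$\beta=\alpha/2 .$$

*In this case each of the two limits exists if and only if the other does.*

Part (c) follows from (b) by letting $z\to\infty$. We prove (a) and (b) in Secs. V A–D.

### A. A universal bound

**Lemma 4.** *Let $a,b$ be random points of $K$ with $|a-b|\le\delta/2$, whose laws are at most $A\mu$. Then $\mathbb P(g(a)\ne g(b))\le CAF_g(\delta)$. The same holds after restriction to an event on which these hypotheses are satisfied.*

*Proof.* If $g(a)\ne g(b)$, then for every $y$ the value $g(y)$ differs from $g(a)$ or from $g(b)$. Average over $y\in K\cap B(a,\delta/2)$, which is contained in both $B(a,\delta)$ and $B(b,\delta)$. Then take expectations. ∎

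By (A4), there is a smooth flow $\psi_t$, supported in the interior of $K$, such that $\psi_1$ maps a small closed ball $U$ in one basin into another basin. Suppose that $g=\chi$ on $U\cup\psi_1U$. Divide each path from $x\in U$ to $\psi_1x$ into $n=\lceil C/\delta\rceil$ steps. The value of $g$ changes in at least one step, so Lemma 4 gives $1\le CnF_g(\delta)$.

This applies to $g=\chi$. By Lemma 2, it also applies to $g=m$ for small $\xi$. On the other hand, Lemma 3 gives

$$F_m(\varepsilon)\le Cf(\xi).\tag{8}$$

Consequently,

$$F(\delta)\ge c\delta,\qquad f(\xi)\ge c\sqrt\xi,\tag{9}$$

which proves (a). In particular, the values $\beta>0.5$ mentioned in Ref. [9] for smooth boundaries cannot be limiting exponents for this ensemble.

### B. Repeated launches detect the noiseless uncertainty

Let $x\in K$ have $\tau(x)<T$, where $T\ge1$. Follow the noiseless points $\phi_{kh}x$ until the last one in $K$. That point is outgoing, so its most probable exit is $\chi(x)$ by Lemma 2.

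If $m(x)\ne\chi(x)$, then $m$ changes along this sequence. By Lemma 3, one of its points has $r\ge c_0/2$. Invariance of $\mu$ and Markov's inequality give

$$\mu\{x\in K:m\ne\chi\}\le P(T)+CTf(\xi).$$

Also $F(\varepsilon)\le F_m(\varepsilon)+C\mu\{x\in K:m\ne\chi\}$. Together with Eq. (8), this yields

$$F(\varepsilon)\le C\,[\,Tf(\xi)+P(T)\,].\tag{10}$$

Taking $T=f^{-1/(z+1)}$ gives $F(\sqrt{2\xi})\le Cf(\xi)^{z/(z+1)}$. This proves the right inequality in Eq. (7).

The same proof works if $F$ counts only pairs of escaping points and $P(T)$ is replaced by $\mu\{x\in K:T\le\tau<\infty\}$. This version allows KAM islands. It shows that $\alpha=0$ forces $\beta=0$ whenever the escaping orbits obey some algebraic decay bound.

### C. Survival in the presence of noise

For the other inequality we must limit noise-enhanced trapping, using only information about the noiseless flow. Fix a small $s_0>0$. For $s\le s_0$, put

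$$S=\{G\le0,\ |H-E|\le s\},\qquad v_n(x)=\mathbb P_x(X_0,X_h,\dots,X_{nh}\in S).$$

**Lemma 5.** *If $P(t)\le Ct^{-z}$, then $\int v_n\,dx\le Cs\,n^{-z/2}$ for $n\ge1$, uniformly in $\xi$ and $s$.*

The proof combines comparison of Dirichlet forms [14] with a weak Poincaré inequality [15]. It is related in spirit to the theory of enhanced dissipation [16].

*Proof.* For $0\le g\le1$ vanishing outside $S$, let

$$\mathcal E(g)=\iint\rho_h(x,y)\,|g(x)-g(y)|^2\,dx\,dy .$$

We first show that

$$\int_S|g-g\circ\phi_h|^2\,dx\le C\mathcal E(g).\tag{11}$$

Given $x\in S$, choose $y,y'$ independently and uniformly in $B(\phi_hx,\varepsilon)$, and set $x'=\phi_{-h}y'$. Join $x$ to $\phi_hx$ through the three pairs

$$(x,y),\qquad(x',y),\qquad(x',\phi_hx).$$

Give $x$ Lebesgue measure on $S$. Since $\phi_h$ preserves volume, each of these pairs $(a,b)$ has density at most $C\varepsilon^{-2d}\mathbf 1\{|b-\phi_ha|\le2\varepsilon\}$. By Lemma 1, this is at most $C\rho_h(a,b)$. The triangle inequality proves Eq. (11).

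Next, sum the increments of $g$ along a noiseless orbit until it leaves $S$ or completes $k$ steps. The points that remain in $S$ for $k$ steps have volume at most $CsP(kh)$. With the $L^2(dx)$ norm, we obtain

$$\|g\|^2\le Ck^2\mathcal E(g)+Cs\,k^{-z},\qquad k\ge1.\tag{12}$$

Let $\mathcal A$ be the integral operator with kernel $\rho_h$ restricted to $S\times S$, so that $v_n=\mathcal A^n\mathbf 1_S$. Define

$$g_t=e^{t(\mathcal A-1)}\mathbf 1_S,\qquad g_t^*=e^{t(\mathcal A^*-1)}\mathbf 1_S.$$

The kernel $\rho_h$ integrates to one in each variable. Hence both functions take values in $[0,1]$, and both satisfy $\frac d{dt}\|g\|^2=-\mathcal E(g)$.

For either function, set $\theta(t)=\|g\|^2/s$, which is bounded. Choose $k\asymp\theta^{-1/z}$ so that the last term in Eq. (12) is at most $\|g\|^2/2$. Then $\dot\theta\le-c\,\theta^{1+2/z}$, and so $\theta(t)\le Ct^{-z/2}$. It follows that

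$$\int g_{2t}\,dx=\langle g_t^*,g_t\rangle\le Cs\,t^{-z/2}.$$

Finally, $g_{n/2}$ is the average of $v_k$ over a Poisson variable $k$ of mean $n/2$. This variable is at most $n$ with probability at least $1/2$, and $v_k$ decreases in $k$. Hence $v_n\le2g_{n/2}$. ∎

### D. Counting changes of basin

We claim that, for $n\ge2$ and $\varepsilon\sqrt n\ln(1/\varepsilon)\le s\le s_0$,

$$f(\xi)\le C\,\frac s\varepsilon\,\big[\,nF(C_1s)+n^{-z/2}\,\big],\tag{13}$$

with a fixed constant $C_1$. Draw $X_0$ from $\mu$ on $K$ and write $x_k=X_{kh}$. Since $r(x)\le\mathbb P_x(e\ne\chi(x))$, it suffices to bound $\mathbb P(e\ne\chi(x_0))$.

**Density.** Integrating the upper bound of Lemma 1 over the hypersurface $K$ shows that $x_1$ has density at most $C/\varepsilon$. By volume preservation, so does every $x_k$ with $k\ge1$. On the event $x_k\in S$, the projection $a_k=\pi x_k$ therefore has law at most $C(s/\varepsilon)\mu$. This also holds for $k=0$.

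**Exceptional paths.** Itô's formula gives $dH=\varepsilon\,p\cdot dw+\frac d2\varepsilon^2dt$. The drift up to time $nh$ is at most $Cs^2\le s/2$, and $p$ is bounded while $|H-E|\le s$. Apply the exponential martingale inequality, Eq. (3), and Lemma 2 at each time $kh$. Outside an event of probability $Cne^{-c\ln^2(1/\varepsilon)}$, the following statements hold.

1. $|H(X_t)-E|\le s$ for $t\le nh$.
2. $|X_{kh+t}-\phi_tx_k|\le s$ for $k<n$ and $t\le h$.
3. If $k<n$, the particle has not escaped by time $kh$, and $x_k$ is outgoing, then $e=\chi(x_k)$.

By Eq. (9), the exceptional probability is absorbed in Eq. (13). We restrict to the remaining paths.

**Long flights.** Let $\sigma$ be the first index with $G(x_\sigma)>0$. If $\sigma>n$, then $x_1,\dots,x_n\in S$. By the density bound and Lemma 5, this has probability at most

$$\frac C\varepsilon\int v_{n-1}\,dx\le C\frac s\varepsilon\,n^{-z/2}.$$

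**Short flights.** If $\sigma\le n$, statement 2 shows that the particle has not escaped by time $(\sigma-1)h$. For small $s_0$, it also shows that $x_{\sigma-1}$ and $a_{\sigma-1}$ are outgoing and lie in the same channel. Thus $e=\chi(a_{\sigma-1})$. If $e\ne\chi(x_0)$, there is therefore an index $k\le\sigma-2$ with

$$\chi(a_{k+1})\ne\chi(a_k)=\chi(\phi_ha_k).$$

Fix $k$ and restrict to the event $x_k,x_{k+1}\in S$. The points $a_{k+1}$ and $\phi_ha_k$ are within $Cs$ of each other. Both satisfy $G\le Cs$, and both have laws at most $C(s/\varepsilon)\mu$.

By (A1), the probability that one of them lies outside $K$ is at most $C(s/\varepsilon)s$. If both lie in $K$, Lemma 4 bounds the probability of different exits by $C(s/\varepsilon)F(C_1s)$. By Eq. (9), the second bound absorbs the first. Summing over $k$ proves Eq. (13).

**The exponent.** For $0<\lambda<1$, take $n=\lfloor\varepsilon^{-2\lambda}\rfloor$ and $s=\varepsilon^{1-\lambda}\ln(1/\varepsilon)$. As $\varepsilon\to0$, the argument $C_1s$ runs through all small scales. Hence Eq. (13) gives, for lower and upper limits alike,

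$$2\beta\ge\min\{\alpha(1-\lambda)-3\lambda,\ (z-1)\lambda\}\ge\min\{\alpha-4\lambda,\ (z-1)\lambda\}.$$

The choice $\lambda=\alpha/(z+3)$ proves the left inequality in Eq. (7), which is trivial if $\alpha=0$. This completes the proof of Theorem 2. ∎

### E. Failure of the identity for slow escape

Some assumption on the decay is needed, even when almost every orbit escapes.

**Proposition 3.** *Let $V=q_2^2/2-q_1^\nu/\nu$ with $\nu\ge8$ even, and let $E>0$. Then $P(t)\le Ct^{-(\nu+2)/(\nu-2)}$ and $\alpha=1$, but*

$$\beta\le\frac{\nu+2}{3\nu-2}<\frac12 .$$

*Proof.* Take $G=|q|^2-R^2$ with $R$ large. In the two channels $|q_1|$ is large, and $\ddot G/2\ge(1-2/\nu)q_1^\nu-2H>0$. Conditions (A1)–(A4) follow.

The two degrees of freedom decouple. Let $H_1=p_1^2/2-q_1^\nu/\nu$. Since $q_2$ is harmonic, the Liouville measure of the full shell at energy $E'$ projects to a constant multiple of area on $\{H_1<E'\}$ in the $(q_1,p_1)$ plane. The basins are separated by the $C^1$ curve $p_1=-\sqrt{2/\nu}\,q_1|q_1|^{\nu/2-1}$. Thus $F(\delta)\le C\delta$, and $\alpha=1$.

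By scaling, an orbit of $\ddot q_1=q_1^{\nu-1}$ with $H_1\ne0$ has total lifetime $c_\pm|H_1|^{-(\nu-2)/(2\nu)}$ between its past and future blow-up. In energy–time coordinates,

$$P(t)\le C\int\big(c_\pm|H_1|^{-(\nu-2)/(2\nu)}-t\big)_+\,dH_1\le Ct^{-(\nu+2)/(\nu-2)} .$$

For the noisy motion, set $\ell=\varepsilon^{4/(3\nu-2)}$ and rescale by $q_1=\ell Q$, $p_1=\ell^{\nu/2}Y$ and $t=\ell^{1-\nu/2}t'$. Until escape,

$$dQ=Y\,dt',\qquad dY=Q^{\nu-1}dt'+dw',$$

which no longer contains $\varepsilon$.

Start in a small fixed square around the origin. With fixed positive probability, $w'$ stays close to the path $t'\mapsto t'$ on a given bounded interval. The solution then enters the quadrant $Q,Y>0$ and blows up to $+\infty$ in bounded time. By symmetry, the same holds for $-\infty$.

During this time, the independent oscillator $(q_2,p_2)$ acquires variance $O(\varepsilon^2\ell^{1-\nu/2})=O(\ell^\nu)$. It therefore stays bounded with probability tending to one, and the particle escapes through the corresponding channel. Hence $r\ge c$ on a set of measure at least $c\,\ell^{1+\nu/2}\asymp\xi^{(\nu+2)/(3\nu-2)}$. ∎

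## VI. Conclusions

The noise-sensitivity exponent of Ref. [9] is determined by the noiseless dynamics whenever the survival probability decays faster than every power: it equals half the uncertainty exponent. It can then be computed from pairs of deterministic trajectories. For a transitive hyperbolic saddle with two degrees of freedom, the numerical power law holds up to constants, with an additional factor $(\ln N)^{\alpha/2}$ for the number of launches. When escape is slow, $\beta$ can carry information that $\alpha$ does not, as the flat barrier shows.

For the Hénon–Heiles and four-hill systems, the bound $\beta\le1/2$ is unconditional throughout the energy ranges of Sec. II. The identity $\beta=\alpha/2$ applies to them wherever the decay hypothesis of Theorem 2 or the hypotheses of Theorem 1 hold. We have not verified these noiseless hypotheses at any particular energy. We also do not know whether the factors in Eq. (7) are optimal.
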